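\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
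\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Quad}{\mathfrak{Q}}
\newcommand{\ft}{{}^{\tau}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Modularity of higher theta series via quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Yun and Zhang formed higher theta series from special cycles on moduli stacks of Hermitian shtukas. They proved that these series are modular in rank one and after pairing with CM cycles, and that the cycle classes satisfy linear invariance. We give short proofs of all three theorems by classical intersection theory. The argument for modularity is the same in every rank, and proves the modularity conjecture on every quasi-compact open substack. Its main step is an identity between Gauss sums with values in Chow groups, which comes from the relation between the two rulings of a quadric bundle.
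\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a function field, the modularity of a classical theta series comes down to a statement about finite Gauss sums. The arithmetic theta series of Kudla \cite{Kud04} have algebraic cycles as coefficients. Their modularity lies deeper, since it asks for rational equivalences.

Feng, Yun and Zhang \cite{FYZ} constructed function field counterparts of Kudla's series, one for each number $r\ge0$ of legs. They conjectured that these are modular, and supported the conjecture by three theorems. In this paper we reprove those theorems. The point is that the argument by Gauss sums still works for $r>0$, once the sums are allowed to take values in Chow groups.

\subsection{The modularity conjecture}\label{ss:conj}

Let $k=\mathbf F_q$ with $q$ odd. Let $X$ be a smooth projective geometrically connected curve over $k$, and let $\nu\colon X'\to X$ be a connected \'etale double cover, with involution $\sigma$ and quadratic character $\eta$. Write $F'/F$ for the function fields. Fix a line bundle $\LL$ on $X$.

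The stack $\Sht=\Sht^r_{U(n),\LL}$ classifies the following data:
\begin{itemize}
\item legs $x'_1,\dots,x'_r\in X'$;
\item rank $n$ bundles $\cF_0,\dots,\cF_r$ on $X'$, with perfect Hermitian forms valued in $\omega_{X'}\otimes\nu^*\LL$;
\item modifications $\cF_{i-1}\supset\cF_i^\flat\subset\cF_i$ respecting the forms, whose two cokernels are lines at $x'_i$ and at $\sigma x'_i$ respectively;
\item an isometry of $\cF_r$ with the Frobenius twist $\ft\cF_0$.
\end{itemize}
It is a smooth Deligne--Mumford stack of dimension $rn$. For a rank $m$ bundle $\cE$ on $X'$, the special cycle $\zeta\colon\cZ_\cE\to\Sht$ classifies in addition maps $t_i\colon\cE\to\cF_i$ compatible with the modifications, such that $t_r=\ft t_0$. Pulling back the form along $t_0$ gives a Hermitian form $a(t)$ on $\cE$ defined over $k$. This splits $\cZ_\cE$ into open-closed pieces $\cZ_\cE(a)$. They carry virtual classes of dimension $r(n-m)$, recalled in \S\ref{ss:def}.

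Let $\cG$ be a rank $2m$ bundle on $X'$ with a perfect skew-Hermitian form valued in $\nu^*\LL$. A Lagrangian sub-bundle $\cE\subset\cG$ has an extension class $e_{\cG,\cE}\in\Ext^1(\sigma^*\cE^*\otimes\nu^*\LL,\cE)$, which pairs with the forms $a$ by Serre duality. Fix a nontrivial character $\psi_0$ of $k$, and a character $\chi$ of $\Pic(X')$ with $\chi\circ\nu^*=\eta^n$. The higher theta series is
\begin{equation}\label{eq:series}
\begin{aligned}
\widetilde Z^r_m(\cG,\cE)&=\chi(\det\cE)\,q^{n(\deg\cE-\deg\LL-\deg\omega_X)/2}\,\Theta(\cE),\\
\Theta(\cE)&=\sum_a\psi_0(\pair{e_{\cG,\cE},a})\,\zeta_*[\cZ_\cE(a)].
\end{aligned}
\end{equation}
The modularity conjecture \cite[Conjecture 4.15]{FYZ} says that $\widetilde Z^r_m(\cG,\cE)\in\Ch_{r(n-m)}(\Sht)$ is independent of $\cE$, for all $\LL$ and $\cG$. In adelic terms, this is left invariance under the $F$-points of the quasi-split unitary similitude group in $2m$ variables.

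\subsection{Main results}

\begin{thm}\label{thm:main}
Let $n,m\ge1$ and $r\ge0$. The restriction of $\widetilde Z^r_m(\cG,\cE)$ to any quasi-compact open substack $S\subset\Sht$ is independent of the Lagrangian $\cE\subset\cG$.
\end{thm}

No condition is imposed on the legs. The two modularity theorems of \cite{FYZ} are special cases.

\subsubsection{The case $n=m=1$}
If $n=1$, the degree of $\cF_0$ on each geometric component of $X'$ is bounded. So $\Sht$ is quasi-compact, and we may take $S=\Sht$.

\begin{cor}[{\cite[Theorem 1.4]{FYZ}}]\label{cor:one}
For $n=m=1$ and every $r\ge0$, the series $\widetilde Z^r_m$ is modular.
\end{cor}

\subsubsection{Intersection with CM cycles}
A proper cycle lies in a quasi-compact open substack, and its intersection numbers can be computed there. Thus we also obtain the following.

\begin{cor}[{cf.\ \cite[Theorem 1.5]{FYZ}}]\label{cor:CM}
For every proper cycle $\xi$ of dimension $rm$ on $\Sht$, the number $\pair{\widetilde Z^r_m(\cG,\cE),\xi}$ is independent of $\cE$. In particular, for $m=1$ and any $n$, the pairing of $\widetilde Z^r_1$ with the CM cycle of a degree $n$ cover of $X$ is left invariant under $U(2)(F)$.
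\end{cor}

\subsubsection{Linear invariance}
The third theorem falls out of the formula for $[\cZ_\cE]$ with which we begin.

\begin{thm}[{\cite[Theorem 1.3]{FYZ}}]\label{thm:LI}
Let $\cE=\cE_1\oplus\dots\oplus\cE_j$, and let $a_i$ be a Hermitian form on $\cE_i$. Then
\[
[\cZ_{\cE_1}(a_1)]\cdot_{\Sht}\ldots\cdot_{\Sht}[\cZ_{\cE_j}(a_j)]=\sum_a[\cZ_\cE(a)],
\]
where $a$ runs over the Hermitian forms on $\cE$ that restrict to $a_i$ on each $\cE_i$.
\end{thm}

\subsection{Some remarks on the method}

In \cite{FYZ}, the two modularity theorems are proved by identifying degrees of cycles with derivatives of Eisenstein series. This uses the higher Siegel--Weil formula of \cite{FYZ24}, a refinement of it by Springer theory, and a separate computation of the constant term. Linear invariance is proved there by derived algebraic geometry. Later, modularity on the generic fiber was established in cohomology \cite{FYZ-I} and in Chow groups \cite{FK}. The conjecture itself has now been proved by Feng, Yun and Zhang \cite{FYZ-III}, using a motivic derived Fourier transform and a realization of the virtual classes as categorical traces. So it is the proofs given here that are new, and not the statements above.

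Our argument uses no constructible or motivic sheaves, derived stacks or Eisenstein series. For a quadratic bundle $(W,Q)$, we consider equations of the shape $u(w,w^{(q)})\in L$, where $u$ is a linear map to an orthogonal bundle and $L$ is a Lagrangian in it. On the solutions $Q$ takes values in $k$, so there is a Gauss sum with values in the Chow group of the base. We show in \S\ref{sec:gauss} that it depends on $L$ only through a sign. In \S\ref{sec:mod} we realize the theta series of two transverse Lagrangians of $\cG$ as Gauss sums for the same $W$ and $u$.

Several ingredients are borrowed. The relation between rulings, and its proof, are due to Edidin and Graham \cite{EG95}. The reduction to transverse Lagrangians and the self-dual space $V$ of \S\ref{ss:V} follow \cite[\S2]{FYZ-I}. Proposition \ref{prop:segre} is a formula of the type found by Siebert \cite{Sie04}, and its tangent calculation is that of \cite[\S5]{FYZ}, needed here only for smooth classical stacks. The proof of Lemma \ref{lem:parity} is a variant of Mumford's parity argument \cite{Mum71}.

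From \cite{FYZ} we use only the definitions, with the facts needed to make sense of them: smoothness of the moduli stacks, finiteness of $\zeta$, and the decomposition by kernels. We do not reprove its Eisenstein series formulas, or treat the split double cover. For $n\ge2$, Theorem \ref{thm:main} is the conjecture with values in $\varprojlim_S\Ch(S)$. We make no claim about the kernel of the map to this limit from the motivic Chow group of $\Sht$. This distinction does not affect Corollaries \ref{cor:one} and \ref{cor:CM} or Theorem \ref{thm:LI}.

\subsection{Notation}

Chow groups have coefficients in $\overline{\mathbf Q}_\ell$. We use intersection theory as in \cite{Ful98}, extended to Deligne--Mumford stacks in \cite{Vis89}. A vector bundle $W$ is identified with its total space, and $\PP(W)$ is its space of lines. We write $W^*$ for the dual, $W^{(q)}$ for the pullback by the $q$-Frobenius, and $w\mapsto w^{(q)}$ for the finite flat map $W\to W^{(q)}$ that raises coordinates to the $q$-th power. In \S\ref{sec:gauss} and \S\ref{sec:mod}, a map of bundles on $S$ is called injective if it is so on every fiber. Degrees are taken over $k$.

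\section{Fundamental classes of special cycles}

In this section we express $[\cZ_\cE]$ through the Segre class of $\zeta$, and deduce linear invariance.

\subsection{Summary of intersection theory}

Let $Z\to Y$ be an unramified map of Deligne--Mumford stacks, with $Y$ smooth and equidimensional. It has a normal cone $C_{Z/Y}$, with Segre class $s(Z,Y)$. For a virtual vector bundle $N$ of rank $e$ on $Z$, put
\[
[Z/Y;N]=\{c(N)\cap s(Z,Y)\}_{\dim Y-e}\in\Ch_{\dim Y-e}(Z).
\]
This commutes with flat base change on $Y$ \cite[Proposition 4.2(b)]{Ful98}. We need four standard facts.
\begin{enumerate}
\item[(S1)] If $N$ is a vector bundle containing $C_{Z/Y}$ as a closed subcone, then $[Z/Y;N]=0_N^![C_{Z/Y}]$. In particular, if $Z$ is the zero locus of a section of a bundle $N$ on $Y$, this is the localized top Chern class \cite[Example 4.1.8, \S14.1]{Ful98}.
\item[(S2)] In the situation of (S1), Gysin pullback along a map of smooth stacks $Y'\to Y$ sends $[Z/Y;N]$ to $[Z'/Y';N]$, where $Z'=Z\times_YY'$. The cone $C_{Z'/Y'}$ is again a closed subcone of $N$. See \cite[Example 17.6.4]{Ful98} and \cite{Man12}.
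\item[(S3)] If $Z$ is closed in a vector bundle $B$ over $Y$, then $[Z/B;N]=[Z/Y;N-B]$. This comes from the exact sequence of cones $0\to B\to C_{Z/B}\to C_{Z/Y}\to0$ \cite[Examples 4.1.6, 4.2.6]{Ful98}.
\item[(S4)] If $Z=A_1\times_{A_0}A_2$ with the $A_i$ smooth algebraic stacks, then the Gysin class on $Z$ is the virtual class of the obstruction theory dual to the complex $[T_{A_1}\oplus T_{A_2}\to T_{A_0}]$. A compatible obstruction theory relative to a smooth stack $Y$ gives the same class \cite{BF97,Man12}.
\end{enumerate}

\subsection{The cycle classes}\label{ss:def}

We recall the definition from \cite[\S3.7, \S\S4.1--4.4]{FYZ}. Consider the vector bundles on $\Sht$
\[
\cN_{\cE,i}=\Hom(\cE,\cF_i/\cF_i^\flat),\qquad \cN_\cE=\bigoplus_{i=1}^r\cN_{\cE,i}.
\]
They have ranks $m$ and $rm$, and are exact in $\cE$.

Let $\cM$ be the stack of injections of sheaves $t\colon\cE\to\cF$ between varying bundles of ranks $m$ and $n$ on $X'$, with no Hermitian form. Let $\Hk_\cM$ classify a leg, a modification $\cF_0\supset\cF^\flat\subset\cF_1$ as in \S\ref{ss:conj} but without forms, and an injection $\cE\to\cF^\flat$. Both stacks are smooth. The stack $\Sht_\cM$ is the fiber product of
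\begin{equation}\label{eq:fiber}
(\Hk_\cM)^r\times\cM\longrightarrow\cM^{2r+2}\xleftarrow{\ \Phi\ }\cM^{r+1},
\end{equation}
where the first map consists of the projections and the diagonal, and
\[
\Phi(\xi_0,\dots,\xi_r)=(\xi_0,\xi_1,\xi_1,\dots,\xi_r,\xi_r,\Frob\xi_0).
\]
It carries the Gysin class. Forgetting $t$ maps $\Sht_\cM$ to $\Bun_m(k)\times\Sht'$. Here $\Bun_m$ is the stack of rank $m$ bundles on $X'$, and $\Sht'$ is the smooth stack defined like $\Sht$ but without forms. Restrict the Gysin class to the fiber over $\cE$ and pull it back along $\Sht\to\Sht'$. This defines the class $[\cZ_\cE^\circ]$ of the locus $\cZ_\cE^\circ\subset\cZ_\cE$ where $t$ is injective.

Finally, $\cZ_\cE$ is the disjoint union of the open-closed substacks $\cZ^\circ_{\cE/\cK}$, indexed by the sub-bundles $\cK=\ker t$ of $\cE$. On such a piece, $[\cZ_\cE]$ is defined to be $c_{\rm top}(\cN_\cK)\cap[\cZ^\circ_{\cE/\cK}]$.

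\begin{prop}\label{prop:segre}
The map $\zeta$ is unramified, and its normal cone embeds in a vector bundle with the same $K$-theory class as $\cN_\cE$. Moreover,
\[
[\cZ_\cE]=[\cZ_\cE/\Sht;\cN_\cE].
\]
\end{prop}

\begin{proof}
Forgetting $t$ maps \eqref{eq:fiber} to the analogous diagram for $\Bun_m(k)\times\Sht'$. The latter is transversal, because Frobenius has zero differential and the Hecke projections are smooth. By (S4), the class on $\Sht_\cM$ therefore comes from an obstruction theory relative to $\Bun_m(k)\times\Sht'$. Its dual is assembled from the relative tangent complexes $\RHom(\cE,\cF)$ of $\cM$ and $\RHom(\cE,\cF^\flat)$ of $\Hk_\cM$. Cancel the terms on which $d\Phi$ and the diagonal are the identity, again using $d\Frob=0$. What remains is the total complex of
\[
\bigoplus_{i=1}^r\RHom(\cE,\cF_i^\flat)\longrightarrow\bigoplus_{i=1}^r\RHom(\cE,\cF_i),\qquad
(v_i)\mapsto(v_1-v_2,\dots,v_{r-1}-v_r,v_r).
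\]
This map is triangular, and its diagonal entries have cones $\cN_{\cE,i}$. So the complex is $N_\cE[-1]$, for a vector bundle $N_\cE$ filtered with quotients $\cN_{\cE,i}$. Hence $\Sht_\cM$ is unramified over $\Bun_m(k)\times\Sht'$, its normal cone lies in $N_\cE$, and its class is the intersection of that cone with the zero section. By (S1) and (S2), the proposition holds on $\cZ_\cE^\circ$.

On the piece $\cZ^\circ_{\cE/\cK}$, embed the cone in the first summand of $N_{\cE/\cK}\oplus\cN_\cK$. This bundle has the class of $\cN_\cE$. Intersecting the cone with its zero section gives $c_{\rm top}(\cN_\cK)\cap[\cZ^\circ_{\cE/\cK}]$, and (S1) finishes the proof.
\end{proof}

\subsection{Proof of linear invariance}

The normal cone of $\prod_i\cZ_{\cE_i}\to\Sht^j$ is the product of the normal cones. So by Proposition \ref{prop:segre} and (S1), the exterior product of the $[\cZ_{\cE_i}]$ is $[\prod_i\cZ_{\cE_i}/\Sht^j;\boxplus_i\cN_{\cE_i}]$. The fiber of $\prod_i\cZ_{\cE_i}$ over the diagonal is $\cZ_\cE$. By (S2), pullback to the diagonal gives $[\cZ_\cE/\Sht;\cN_\cE]=[\cZ_\cE]$. Restricting to the open-closed substack where $a|_{\cE_i}=a_i$ for all $i$ proves Theorem \ref{thm:LI}. \qed

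\section{Gauss sums in Chow groups}\label{sec:gauss}

In this section there is no curve. The base $S$ is any smooth equidimensional Deligne--Mumford stack of finite type over $k$, and $\psi$ is a nontrivial character of $k$.

\subsection{Quadratic chains}

A \emph{quadratic bundle} is a vector bundle with a symmetric bilinear form $\pair{\,,}$, possibly degenerate. We put $Q(x)=\pair{x,x}$. For Lagrangians $L,L'$ in a nondegenerate quadratic bundle of rank $2\rho$, the sign
\[
\epsilon(L,L')=(-1)^{\rho-\dim(L\cap L')}
\]
is locally constant on $S$. It is $+1$ exactly when $L$ and $L'$ lie in the same one of the two families of Lagrangians \cite[\S2]{EG95}.

\begin{defn}
A \emph{quadratic chain} of length $r\ge1$ consists of
\begin{itemize}
\item quadratic bundles $W_0,\dots,W_r$ of rank $b$, with $W_r=W_0^{(q)}$;
\item nondegenerate quadratic bundles $E_1,\dots,E_r$ of rank $2\rho\ge2b$;
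\item linear maps $u_i\colon W_{i-1}\oplus W_i\to E_i$, injective on $W_i$, with $Q(u_i(x,y))=Q(x)-Q(y)$.
\end{itemize}
A \emph{polarization} $\cP=(T_i,L_i)$ of rank $g$ consists of rank $g$ sub-bundles $T_i\subset W_i$ with $T_r=T_0^{(q)}$, and Lagrangians $L_i\subset E_i$ containing $u_i(T_{i-1}\oplus T_i)$, such that each $W_i/T_i\to E_i/L_i$ is injective.
\end{defn}

Given $\cP$, let $Z_\cP$ be the closed substack of $B=\bigoplus_{i=0}^{r-1}W_i/T_i$ defined by
\[
u_i(w_{i-1},w_i)\in L_i\quad(1\le i\le r),\qquad\text{where } w_r=w_0^{(q)}.
\]
The projection $\pi\colon Z_\cP\to S$ is finite. Indeed, in $\PP(B\oplus\cO)$ the last equation becomes $u_r(z^{q-1}w_{r-1},w_0^{(q)})\in L_r$. At $z=0$ the equations force $w_0=0$, then $w_1=0$, and so on. So $Z_\cP$ is both projective and affine over $S$.

The bundle $T_0$ is isotropic. Pairing the first equation with $u_1(T_0\oplus0)$ shows that $w_0\perp T_0$ on $Z_\cP$, so $Q=Q(w_0)$ is a well-defined function there. The equations give $Q(w_0)=\dots=Q(w_r)=Q(w_0)^q$. Thus $Q$ is locally constant on $Z_\cP$, with values in $k$. Put $e=r(\rho-b)$, and define
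\begin{equation}\label{eq:theta}
[Z_\cP]=\Big[Z_\cP/B;\ \sum_{i=1}^r(E_i/L_i-T_i^*)\Big],\qquad
\theta(\cP)=(-1)^{rg}q^g\,\pi_*\big(\psi(Q)[Z_\cP]\big)\in\Ch^e(S).
\end{equation}

\begin{thm}\label{thm:gauss}
Any two polarizations $\cP=(T_i,L_i)$ and $\cP'=(T'_i,L'_i)$ of a quadratic chain satisfy
\[
\theta(\cP')=\prod_{i=1}^r\epsilon(L_i,L_i')\cdot\theta(\cP).
\]
\end{thm}

The proof occupies the rest of this section. We may assume that $S$ is connected and $\rho\ge1$. The classes \eqref{eq:theta} commute with flat base change. We are therefore free to replace $S$ by a finite flat cover that is smooth over $k$, by a torsor under a vector bundle, or by the complement of a closed substack of codimension greater than $e$. Each of these is injective on $\Ch^e$. When $r=1$ we write $W,T,E,L,u$ for $W_0,T_0,E_1,L_1,u_1$.

\subsection{The two rulings}

Let $E$ be nondegenerate of rank $2\rho$. Let $\iota\colon\Quad\hookrightarrow\PP(E)$ be its quadric bundle, and $h$ the hyperplane class. For a Lagrangian $L\subset E$, put
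\[
p_L(x)=\sum_{j=0}^{\rho-1}c_j(E/L)\,x^{\rho-1-j},\qquad
\xi_L=2[\PP(L)]-p_L(h)\in\Ch^{\rho-1}(\Quad).
\]

\begin{lemma}[{Edidin--Graham \cite[\S3]{EG95}}]\label{lem:EG}
With $\epsilon=\epsilon(L,L')$, we have $\xi_{L'}=\epsilon\,\xi_L$ and $c_\rho(E/L')=\epsilon\,c_\rho(E/L)$.
\end{lemma}

\begin{proof}
The complement of $\PP(L)$ in $\Quad$ is an affine bundle over $\PP(E/L)$. By the localization sequence, we can write
\[
\xi_{L'}=\alpha\,\xi_L+\sum_{j=0}^{\rho-1}\beta_jh^j
\]
with a scalar $\alpha$ and classes $\beta_j$ on $S$. Now $\iota_*[\PP(L)]=c_\rho(E/L)+h\,p_L(h)$ and $\iota_*1=2h$, so $\iota_*\xi_L=2c_\rho(E/L)$. Pushing forward gives $c_\rho(E/L')=\alpha\,c_\rho(E/L)+\sum\beta_jh^{j+1}$ on $\PP(E)$. By the projective bundle theorem, all $\beta_j$ vanish. Finally, on a geometric fiber $h^{\rho-1}$ is the sum of the two rulings, so $\xi_L$ is their difference. Hence $\alpha=\epsilon$.
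\end{proof}

\subsection{The case $r=1$ and $T=0$}

\begin{prop}\label{prop:core}
Theorem \ref{thm:gauss} holds if $r=1$ and both polarizations have rank $0$.
\end{prop}

\begin{proof}
Let $Z\subset W$ be the substack attached to $(0,L)$, and let $Z_\gamma$ be its part where $Q=\gamma$. We compute in the Chow group of $\PP(W\oplus\cO)$, with coordinates $[w:z]$ and hyperplane class $h$. The section
\[
v=u(z^{q-1}w,w^{(q)})\quad\text{of }E\otimes\cO(q)
\]
has no zero on $z=0$. It satisfies
\begin{equation}\label{eq:Qv}
Q(v)=z^{2q-2}Q(w)-Q(w)^q=-\prod_{\gamma\in k}\big(Q(w)-\gamma z^2\big).
\end{equation}
The zero locus of $v$ modulo $L$ is $Z$. By (S1),
\begin{equation}\label{eq:total}
[Z]=c_\rho\big((E/L)\otimes\cO(q)\big)=c_\rho(E/L)+q\,h\,p_L(qh).
\end{equation}

For $\gamma\ne0$, let $H_\gamma$ be the divisor $Q(w)=\gamma z^2$, of class $2h$. On it we have $\pair{v,u(w,0)}=\gamma z^{q+1}$, so $v$ vanishes nowhere on $H_\gamma$. By \eqref{eq:Qv}, $v$ defines a morphism
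\[
\phi_\gamma\colon H_\gamma\to\Quad,\qquad \phi_\gamma^*\cO(1)=\cO(q).
\]
This morphism does not depend on $L$, and $\phi_\gamma^{-1}\PP(L)=Z_\gamma$.

We claim that $[Z_\gamma]=\phi_\gamma^*[\PP(L)]\cap[H_\gamma]$. On the chart $z=1$, regard $v$ as a map $W\to E$. Then $[Z]$ is the Gysin pullback of $[W]$ along $L\hookrightarrow E$. Away from the zero section, this embedding factors into regular embeddings $L\hookrightarrow C\hookrightarrow E$, where $C$ is the cone $Q=0$. By \eqref{eq:Qv}, the divisor $C$ pulls back to the disjoint union of the divisors $Q(w)=\gamma$, each with multiplicity one. The embedding $L\setminus0\hookrightarrow C\setminus0$ is a flat pullback of $\PP(L)\hookrightarrow\Quad$. So the claim follows from the functoriality of Gysin maps \cite[Theorem 6.5]{Ful98}.

Since $[\PP(L)]=\frac12(\xi_L+p_L(h))$ on $\Quad$, the claim gives
\begin{equation}\label{eq:gamma}
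[Z_\gamma]=\tfrac12\,\phi_\gamma^*\xi_L\cap[H_\gamma]+h\,p_L(qh)\qquad(\gamma\ne0).
\end{equation}
Now write $\psi(Q)[Z]=[Z]+\sum_{\gamma\ne0}(\psi(\gamma)-1)[Z_\gamma]$. As $\sum_{\gamma\ne0}(\psi(\gamma)-1)=-q$, the terms involving $p_L$ in \eqref{eq:total} and \eqref{eq:gamma} cancel. We are left with
\[
\psi(Q)[Z]=c_\rho(E/L)+\frac12\sum_{\gamma\ne0}(\psi(\gamma)-1)\,\phi_\gamma^*\xi_L\cap[H_\gamma].
\]
By Lemma \ref{lem:EG}, replacing $L$ by $L'$ multiplies the right side by $\epsilon(L,L')$.
\end{proof}

\subsection{The case $r=1$}

Theorem \ref{thm:gauss} for $r=1$ follows from Proposition \ref{prop:core} and the next lemma, applied to each of the two polarizations.

\begin{lemma}\label{lem:reduce}
Let $r=1$, and let $(T,L)$ be a polarization of rank $g$. After base changes of the permitted kinds, there is a polarization $(0,L')$ with $\epsilon(L,L')=(-1)^g$ and $\theta(0,L')=(-1)^g\theta(T,L)$.
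\end{lemma}

\begin{proof}
\emph{Choice of $L'$.} Put $I=u(0\oplus T^{(q)})\subset L$, a sub-bundle isomorphic to $T^{(q)}$. Pass to the torsor of all splittings $L=I\oplus P$. A nonzero vector $y$ in a fiber of $(W/T)^{(q)}$ gives a nonzero linear form on $L$, since $E/L=L^*$. The complements $P$ killed by this form make up either the empty set or an affine subspace of codimension $\rho-g$. The lines spanned by such $y$ form a projective space of dimension $b-g-1$. So after removing a closed substack of codimension at least $\rho-b+1=e+1$, the map
\begin{equation}\label{eq:inj}
(W/T)^{(q)}\to P^*=E/P^\perp
\end{equation}
is injective.

Pass to a further torsor, to choose a Lagrangian complement $L'/P$ to $L/P$ in $P^\perp/P$. Then $L\cap L'=P$, so $\epsilon(L,L')=(-1)^g$. Also $P^\perp=I\oplus L'$. Together with \eqref{eq:inj}, this shows that $W^{(q)}\to E/L'$ is injective. Thus $(0,L')$ is a polarization.

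Write $Z\subset W/T$ and $Z'\subset W$ for the substacks attached to $(T,L)$ and $(0,L')$. We compare both with the zero locus $Y\subset W/T$ of $u(w,w^{(q)})$ modulo $P^\perp$. It is finite over $S$ by \eqref{eq:inj}. Let $[Y]$ be its localized top Chern class.

\emph{Comparison of $Z$ with $Y$.} Let $\lambda=\pair{w,-}\in T^*$. On $Y$, the vector $u(w,w^{(q)})$ is orthogonal to $P$, and its pairing with $I$ is $-\lambda^{(q)}$. So $Z$ is cut out in $Y$ by $\lambda^{(q)}$. The pairing of the same vector with $u(T\oplus0)\subset I\oplus P$ is $\lambda$. Hence the coordinates of $\lambda$ are $\cO_Y$-linear combinations of their $q$-th powers. The ideal that they generate is thus idempotent and defines $Z$. So $Z=\{\lambda=0\}$ is open-closed in $Y$. Since $P^*=E/L-(T^{(q)})^*$ in $K$-theory, we get $[Y]|_Z=[Z]$.

\emph{Comparison of $Z'$ with $Y$.} The preimage $\widetilde Y\subset W$ of $Y$ is a $T$-torsor over $Y$. On it, $u(w,w^{(q)})$ modulo $L'$ takes values in $P^\perp/L'\cong T^{(q)}$. The resulting map $\widetilde Y\to T^{(q)}|_Y$ has the local form
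\[
x\mapsto x^{(q)}+Ax+x_0,\qquad A\text{ linear}.
\]
It is finite flat of degree $q^g$, a basis of functions being given by the monomials in $x$ with all exponents less than $q$. Its zero locus is $Z'$. Computing the Gysin map of the zero section of $E/L'$ in the two steps $0\subset P^\perp/L'\subset E/L'$, we see that $[Z']$ is the flat pullback of $[Y]$ along $Z'\to Y$.

It follows that $\psi(Q)[Z']$ pushes forward to $[Y]$ times a locally constant function. Its value at a geometric point is the sum of $\psi(Q)$ over the fiber, counted with lengths. Such a fiber has the form $w+\Gamma$, where $\Gamma$ is the group scheme $\{x\in T: x^{(q)}+Ax=0\}$. On it,
\[
Q(w+x)=Q(w)+2\lambda(x).
\]
If $\lambda=0$, the sum is $q^g\psi(Q(w))$. If $\lambda\ne0$, then $\lambda$ is a $k$-linear map from $\Gamma$ to the constant group $k$. It is nonzero by the description of the basis above, hence surjective. All its fibers then have the same length, and the sum vanishes. So $\psi(Q)[Z']$ pushes forward to $q^g\psi(Q)[Z]$, as required.
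\end{proof}

\subsection{Chains of any length}

We fold a chain into one of length one, after the finite flat base change $\Frob\colon S\to S$. Put
\[
W=W_0^{(q)}\oplus W_1\oplus\dots\oplus W_{r-1},\qquad Q(w)=Q(w_0),\qquad E=\bigoplus_{i=1}^rE_i^{(q)}.
\]
For $w\in W$ and $w'\in W^{(q)}$, define
\[
u(w,w')=\big(u_i^{(q)}(y_{i-1},y_i)\big)_{i},\qquad\text{where }(y_0,\dots,y_r)=(w_0,w'_1,\dots,w'_{r-1},w'_0).
\]
Then $Q(u(w,w'))$ telescopes to $Q(w)-Q(w')$. A polarization $\cP$ of rank $g$ gives $T=T_0^{(q)}\oplus T_1\oplus\dots\oplus T_{r-1}$ and $L=\bigoplus L_i^{(q)}$. The injectivity conditions for $u$ and for $(T,L)$ follow by solving successively for $y_1,\dots,y_r$, starting from $y_0=0$.

By construction, $Z_{(T,L)}$ is the preimage of $\Frob^*Z_\cP$ under the map
\[
(w_0,w_1,\dots,w_{r-1})\mapsto(w_0,w_1^{(q)},\dots,w_{r-1}^{(q)}),
\]
which is finite flat of degree $q^{(r-1)(b-g)}$. The virtual bundles in \eqref{eq:theta} agree, so the class of $Z_{(T,L)}$ is the flat pullback. As $T$ has rank $rg$, we obtain
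\[
\theta(T,L)=q^{(r-1)b}\,\Frob^*\theta(\cP).
\]
The factor is independent of $\cP$, and $\epsilon$ is multiplicative in direct sums. So Theorem \ref{thm:gauss} follows from the case $r=1$. \qed

\section{Modularity}\label{sec:mod}

In this section we prove Theorem \ref{thm:main}. Fix $\cG$ and a nonempty quasi-compact open $S\subset\Sht$. We assume $r\ge1$ until the last paragraph. Put $\cF_i^\sharp=\cF_{i-1}+\cF_i$, so that there are exact sequences of vector bundles
\begin{equation}\label{eq:sharp}
0\to\cF_i^\flat\to\cF_{i-1}\oplus\cF_i\to\cF_i^\sharp\to0.
\end{equation}
The Hermitian dual $\cF^\dagger=\sigma^*\cF^*\otimes\omega_{X'}\otimes\nu^*\LL$ fixes $\cF_i$ and exchanges $\cF_i^\flat$ with $\cF_i^\sharp$.

\subsection{The parity of the number of legs}

\begin{lemma}\label{lem:parity}
If $\Sht$ is nonempty, then $(-1)^r=\eta(\LL)^n$.
\end{lemma}

\begin{proof}
Take a $\bar k$-point, and suppose first that $\LL=\cO_X$. Serre duality and Riemann--Roch give $h^0(\cF_i^\sharp)-h^0(\cF_i^\flat)=1$. The Hermitian norm of a section of $\cF_i^\sharp$ is a differential on $X$ whose only possible pole is a simple one at $\nu(x'_i)$. Its residue is the product of the two components of the section in $\cF_i^\sharp/\cF_i^\flat=\cF_{i-1}/\cF_i^\flat\oplus\cF_i/\cF_i^\flat$. By the residue theorem, one component vanishes. Hence $h^0(\cF_i)=h^0(\cF_{i-1})\pm1$. Since $h^0(\ft\cF_0)=h^0(\cF_0)$, the number $r$ is even.

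If $\eta(\LL)=1$, write $\LL=\Nm\cA$ and apply this to the bundles $\cF_i\otimes\cA^{-1}$. If $\eta(\LL)=-1$, write $\LL=(\Nm\cA_0)(x)$ with $x$ an inert closed point. Choose $y\in X'(\bar k)$ over $x$, and put $\cA=\cA_0(y+\Frob y+\dots+\Frob^{\deg x-1}y)$. Then $\Nm\cA=\LL$ and $\ft\cA=\cA(\sigma y-y)$. So $\ft(\cF_0\otimes\cA^{-1})$ is reached from $\cF_0\otimes\cA^{-1}$ by $r+n$ modifications of the above kind, and $r+n$ is even.
\end{proof}

\subsection{Reduction to transverse Lagrangians}

\begin{lemma}\label{lem:transverse}
Given two Lagrangians of $\cG$, there is a Lagrangian $\cE_2$ that is generically transverse to both, and satisfies $\Ext^1(\cE_2,\cF_i^\flat)=0$ for all $i$ at every geometric point of $S$.
\end{lemma}

\begin{proof}
As $S$ is quasi-compact, there is a line bundle $\cA$ on $X'$ such that all fibers of the $\cF_i^\flat\otimes(\omega_{X'}\otimes\cA)^{-1}$ are globally generated. By Serre duality, the vanishing holds as soon as $\Hom(\cA,\cE_2)=0$. The set $\Hom(\cA,\cG)$ is finite, so this only asks the generic fiber of $\cE_2$ to avoid finitely many lines. All our conditions are thus nonempty open conditions on the Grassmannian of $m$-planes in $\cG_{F'}$. The Lagrangians are Zariski dense there. Indeed, in a hyperbolic basis they include the graphs of all Hermitian matrices, these form an $F$-structure on $M_m(F')$, and $F$ is infinite.
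\end{proof}

It now suffices to compare two generically transverse Lagrangians $\cE_1,\cE_2$, where $\cE_2$ has the vanishing property of Lemma \ref{lem:transverse}.

The determinants of $\cE_1\to\cG/\cE_2$ and $\cE_2\to\cG/\cE_1$ both have the same divisor as that of $\cE_1\oplus\cE_2\to\cG$. The two maps are conjugate transposes up to sign. So this divisor is $\nu^*D$ for an effective divisor $D$ on $X$, and
\begin{equation}\label{eq:det}
\det\cE_1\otimes\sigma^*\det\cE_2\cong\nu^*\big(\LL^{\otimes m}(-D)\big).
\end{equation}
Put
\[
d=n(m\deg\LL-\deg\cE_2),\qquad \mu=n\deg D.
\]
Let $\cF$ denote any of $\cF_i^\flat,\cF_i,\cF_i^\sharp$. Then $M(\cF)=\Hom(\cE_2,\cF)$ is a vector bundle on $S$, and we call these bundles $M_i^\flat,M_i,M_i^\sharp$. By Riemann--Roch their ranks are $d-m$, $d$ and $d+m$. The functor $M$ keeps \eqref{eq:sharp} exact.

\subsection{The quadratic bundles $V_i$}\label{ss:V}

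On $X\times S$, put
\[
\cH=\nu_*\cHom(\cG,\cF),\qquad \cK_j=\nu_*\cHom(\cG/\cE_j,\cF),\qquad \cV=\cH/(\cK_1\oplus\cK_2).
\]
The sheaf $\cV$ is the direct image of the tensor product of $\cF$ with a fixed torsion sheaf of divisor $\nu^*D$. So its direct image $V(\cF)$ on $S$ is a vector bundle of rank $2\mu$, exact in $\cF$. We call these bundles $V_i^\flat,V_i,V_i^\sharp$. Since $\cH/\cK_j=\nu_*\cHom(\cE_j,\cF)$, projection to $\cV$ gives maps
\[
f_j\colon\Hom(\cE_j,\cF)\to V(\cF)\qquad(j=1,2).
\]

\begin{lemma}\label{lem:V}
The following statements hold after any base change on $S$.
\begin{enumerate}
\item $\RHom(\cE_1,\cF)$ is represented, functorially in $\cF$, by a complex $[V(\cF)\to M(\cF^\dagger)^*]$ in degrees $0$ and $1$. The map $f_1$ is the inclusion of its kernel.
\item Each $V_i$ has a natural nondegenerate quadratic form. The image of $f_1$ in $V_i$ is the orthogonal of $f_2(M_i)$.
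\item $V_i^\flat$ is Lagrangian in $V_{i-1}\oplus V_i$ for the form $Q(v)-Q(v')$.
\item There is a constant $\kappa\in k^\times$, depending only on the normalization of the pairings, such that
\[
(-1)^{j-1}Q(f_jt)=\kappa\,\pair{e_{\cG,\cE_j},a(t)}\qquad\text{for } t\in\Hom(\cE_j,\cF_i),\ j=1,2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor the forms on $\cG^*$ and $\cF$ and take the trace to $X$. This gives a perfect $\omega_X$-valued pairing $\Omega$ between $\cH(\cF)$ and $\cH(\cF^\dagger)$, for which $\cK_j(\cF)$ and $\cK_j(\cF^\dagger)$ are exact annihilators. By Serre duality, $H^0(\cK_2)=0$ and $H^1(\cK_2)=M(\cF^\dagger)^*$. So (1) follows from the exact sequence
\begin{equation}\label{eq:KHV}
0\to\cK_2\to\cH/\cK_1\to\cV\to0.
\end{equation}

Now take $\cF=\cF_i$. Then $\Omega$ is alternating on $\cH$, and $\cK_1,\cK_2$ are Lagrangian. A section $\phi$ of $\cH$ near $D$ is uniquely $\phi_1+\phi_2$, where $\phi_j$ is a section of $\cK_j$ with poles along $D$. Define
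\[
\pair{\phi,\phi'}=\Res_D\Omega(\phi,\phi_1')=-\Res_D\Omega(\phi,\phi'_2).
\]
This form is symmetric, because $\Omega(\phi,\phi'_1)-\Omega(\phi',\phi_1)=\Omega(\phi,\phi')$ has no pole. A section $\phi'$ is in its radical exactly when $\phi'_1$ has no pole, that is, when $\phi'\in\cK_1\oplus\cK_2$. So it descends to a nondegenerate form on $V_i$. The connecting map of \eqref{eq:KHV} sends $\phi'$ to the \v Cech class of $\phi'_2$. Up to sign it is therefore the transpose of $f_2$, which proves (2).

The forms of $\cF_{i-1}$ and $\cF_i$ agree on $\cF_i^\flat$, so $V_i^\flat$ is isotropic. It is a sub-bundle of half the rank by \eqref{eq:sharp}. This proves (3).

For (4), lift $t\in H^0(\cH/\cK_j)$ to a section $\phi$ of $\cH$ near $D$. Away from $D$ it has a unique lift to $\cK_{3-j}$, and the two lifts differ by $\phi_j$. So $\phi_j$ is a \v Cech cocycle for the coboundary $t\circ e_{\cG,\cE_j}\in H^1(\cK_j)$ of $t$. The Serre pairing of $t$ with this class is $\Res_D\Omega(\phi,\phi_j)=(-1)^{j-1}Q(f_jt)$. By the definition of $\Omega$, it is also, up to normalization, the trace of $t^\dagger\circ t\circ e_{\cG,\cE_j}=a(t)\circ e_{\cG,\cE_j}$. This trace is $\pair{e_{\cG,\cE_j},a(t)}$.
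\end{proof}

From now on we write $f=f_2$ and $\psi(x)=\psi_0(x/\kappa)$.

We also need Lagrangians in the $V_i$. Replace $S$ by its base change to a finite extension of $k$ over which all points $y$ of $\nu^{-1}(D)$ are rational. Then $V(\cF)=\bigoplus_yV(\cF)_y$, where $V(\cF)_y$ has rank $n$ times the multiplicity of $D$ at $\nu(y)$. By sesquilinearity, $V_{i,y}$ is orthogonal to $V_{i,y'}$ unless $y'=\sigma y$. So any set $\Sigma$ of representatives for the $\sigma$-orbits gives Lagrangians $V_i^\Sigma=\bigoplus_{y\in\Sigma}V_{i,y}$.

Choose $\Sigma$ as follows. Over a split point of $D$, take one of the two Frobenius orbits. Over an inert point $x$, take $y,\Frob y,\dots,\Frob^{\deg x-1}y$ for some $y$. Put $U_i=V_i^\Sigma$ for $i<r$, and $U_r=U_0^{(q)}=V_r^{\Frob\Sigma}$.

\begin{lemma}\label{lem:sign}
We have $\prod_{i=1}^r\epsilon(V_i^\flat,U_{i-1}\oplus U_i)=(-1)^{r\mu}\,\eta(D)^n$.
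\end{lemma}

\begin{proof}
The intersection of $V_i^\flat$ with $V_{i-1}^\Sigma\oplus V_i^\Sigma$ is $\bigoplus_{y\in\Sigma}V^\flat_{i,y}$, of rank $\mu$. So each such pair has sign $(-1)^\mu$. The sets $\Sigma$ and $\Frob\Sigma$ differ by exchanging one point over each inert point of $D$. So $\epsilon(V_r^\Sigma,U_r)=\eta(D)^n$.
\end{proof}

\subsection{One chain with two polarizations}

Put
\[
W_i=M_i\oplus V_i,\qquad Q(t,y)=Q(y)+2\pair{ft,y}=Q(y+ft)-Q(ft).
\]
The isometry $\cF_r\cong\ft\cF_0$ identifies $W_r$ with $W_0^{(q)}$. Let $\mathbf V_i=V_{i-1}\oplus V_i$, with the difference form. Passing to a torsor under a vector bundle, choose splittings
\[
M_{i-1}\oplus M_i=M_i^\flat\oplus M_i^\sharp,\qquad \mathbf t=\mathbf t^\flat+\mathbf t^\sharp.
\]
Define
\[
E_i=M_i^\sharp\oplus(M_i^\sharp)^*\oplus\mathbf V_i,\qquad Q(x,\lambda,v)=2\lambda(x)+Q(v).
\]
Write an element of $W_{i-1}\oplus W_i$ as $(\mathbf t,\mathbf y)$, with $\mathbf t\in M_{i-1}\oplus M_i$ and $\mathbf y\in\mathbf V_i$. Set
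\[
u_i(\mathbf t,\mathbf y)=\big(\mathbf t^\sharp,\ \pair{f(-),\mathbf y},\ \mathbf y+f\mathbf t^\flat\big).
\]
Since $f\mathbf t^\flat\in V_i^\flat$ is isotropic, $Q(u_i(\mathbf t,\mathbf y))=Q(\mathbf y)+2\pair{f\mathbf t,\mathbf y}$. This is the difference form on $W_{i-1}\oplus W_i$. Since $M_i\to M_i^\sharp$ is injective, $u_i$ is injective on $W_i$. We have obtained a quadratic chain, with $e=rm$. Consider the two choices
\begin{align*}
\cP_1&:\quad T_i=M_i\oplus0, & L_i&=M_i^\sharp\oplus0\oplus V_i^\flat,\\
\cP_2&:\quad T_i=0\oplus U_i, & L_i&=0\oplus(M_i^\sharp)^*\oplus(U_{i-1}\oplus U_i).
\end{align*}

\begin{prop}\label{prop:match}
Both $\cP_1$ and $\cP_2$ are polarizations, and on $S$ we have
\[
\theta(\cP_1)=(-1)^{rd}q^d\,\Theta(\cE_1),\qquad \theta(\cP_2)=(-1)^{r\mu}q^\mu\,\Theta(\cE_2).
\]
\end{prop}

\begin{proof}
In both cases $L_i$ is Lagrangian and contains $u_i(T_{i-1}\oplus T_i)$. We shall check the injectivity condition, identify $Z_{\cP_j}$ with $\cZ_{\cE_j}$ over $S$, identify $\psi(Q)$ with $\psi_0(\pair{e_{\cG,\cE_j},a})$, and show that
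\begin{equation}\label{eq:K}
E_i/L_i-T_i^*-W_{i-1}/T_{i-1}=\cN_{\cE_j,i}\quad\text{in $K$-theory}.
\end{equation}
By (S3) and Proposition \ref{prop:segre}, the last identity gives $[Z_{\cP_j}]=[\cZ_{\cE_j}]$. The formulas then follow from \eqref{eq:theta}. Note that $\cF_i^\sharp/\cF_{i-1}=\cF_i/\cF_i^\flat$.

\emph{The polarization $\cP_1$.} Here $W_i/T_i=V_i$. We have $u_i(\mathbf t,\mathbf y)\in L_i$ if and only if $\mathbf y\in V_i^\flat$ and $\mathbf y\perp f(M_i^\sharp)$. As $f(M_i^\flat)\subset V_i^\flat$, we may replace the second condition by $\mathbf y\perp f(M_{i-1}\oplus M_i)$. By Lemma \ref{lem:V}(2), this says that $\mathbf y=(f_1s_{i-1},f_1s_i)$ for unique maps $s_{i-1}\colon\cE_1\to\cF_{i-1}$ and $s_i\colon\cE_1\to\cF_i$. The first condition says that these have the same image in $V_i^\sharp$. By Lemma \ref{lem:V}(1), this means that $s_{i-1}=s_i$ as maps to $\cF_i^\sharp$.

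In particular $s_{i-1}=0$ forces $s_i=0$, which is the injectivity condition. We also see that $Z_{\cP_1}$ and $\cZ_{\cE_1}$ have the same functor of points. The function $Q$ is $Q(f_1s_0)$, which is as required by Lemma \ref{lem:V}(4). The left side of \eqref{eq:K} is
\[
(M_i^\sharp)^*+V_i^\sharp-M_i^*-V_{i-1}=\big(V_i^\sharp-(M_i^\flat)^*\big)-\big(V_{i-1}-M_{i-1}^*\big).
\]
By Lemma \ref{lem:V}(1), this is the class of the cone of $\RHom(\cE_1,\cF_{i-1})\to\RHom(\cE_1,\cF_i^\sharp)$, namely $\cN_{\cE_1,i}$.

\emph{The polarization $\cP_2$.} Here $W_i/T_i=M_i\oplus V_i/U_i$. We have $u_i(\mathbf t,\mathbf y)\in L_i$ if and only if $\mathbf t\in M_i^\flat$ and $\mathbf y\equiv-f\mathbf t$ modulo $U_{i-1}\oplus U_i$. This gives the injectivity condition, and identifies $Z_{\cP_2}$ with $\cZ_{\cE_2}$. The function $Q$ is $Q(t_0,-ft_0)=-Q(f_2t_0)$, again as required by Lemma \ref{lem:V}(4). Since $V_i/U_i=U_i^*$, the left side of \eqref{eq:K} is $M_i^\sharp-M_{i-1}=\cN_{\cE_2,i}$.
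\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The summands $M_i^\sharp$ and $(M_i^\sharp)^*$ of the two Lagrangians are transverse, of rank $d+m$. By Lemma \ref{lem:sign}, the sign in Theorem \ref{thm:gauss} is therefore $(-1)^{r(d+m+\mu)}\eta(D)^n$. That theorem and Proposition \ref{prop:match} give
\begin{equation}\label{eq:final}
\Theta(\cE_1)=(-1)^{rm}\,\eta(D)^n\,q^{\mu-d}\,\Theta(\cE_2).
\end{equation}
Our base changes were injective on Chow groups, so this holds on the original $S$.

It remains to compare the constant with the normalization in \eqref{eq:series}. Taking degrees in \eqref{eq:det} gives
\[
\mu-d=\tfrac n2(\deg\cE_2-\deg\cE_1).
\]
For any line bundle $\cA$ on $X'$ we have $\chi(\cA)\chi(\sigma^*\cA)=\eta(\Nm\cA)^n=1$. So applying $\chi$ to \eqref{eq:det}, and then Lemma \ref{lem:parity}, gives
\[
\frac{\chi(\det\cE_1)}{\chi(\det\cE_2)}=\eta(\LL)^{mn}\eta(D)^n=(-1)^{rm}\eta(D)^n.
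\]
Thus \eqref{eq:final} says exactly that $\widetilde Z^r_m(\cG,\cE_1)=\widetilde Z^r_m(\cG,\cE_2)$ on $S$.

If $r=0$, use a chain of length one with the trivial modification $\cF_0=\cF_1^\flat=\cF_1^\sharp=\cF_1\cong\ft\cF_0$. The only changes are that $M_1^\flat$ and $M_1^\sharp$ have rank $d$, and that $\cN_{\cE_j,1}=0$. The same argument gives \eqref{eq:final} with $r=0$. \qed

\end{document}
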